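\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathcal{C}(S)}
\newcommand{\Co}{\mathcal{C}_0(S)}
\newcommand{\Ghat}{\widehat{\Gamma}}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Free products of multitwist groups via ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Loa's theorem that two multitwist groups on distant multicurves generate a parabolically geometrically finite free product. The proof uses neither hyperbolicity of the curve graph nor subsurface projections, and it shows that distance $200$ suffices on every surface.
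\end{abstract}

\maketitle

\section{Introduction}

The convex cocompact subgroups of Farb and Mosher \cite{FMo} contain no nontrivial multitwists. To accommodate these elements, which play the part of parabolics in a Kleinian group, Dowdall, Durham, Leininger, and Sisto \cite{DDLS} defined the larger class of \textit{parabolically geometrically finite} groups. Loa \cite{L} showed that such groups arise as free products of two multitwist groups. The purpose of this paper is to give a simpler proof of that theorem.

Throughout, $S$ is a connected orientable surface of genus $g$ with $p$ punctures, and $\xi(S)=3g+p-3\geq 1$. We write $d_S$ for distance in the curve graph $\C$. Fix multicurves $A$ and $B$, and as in \cite{L} let $d_S(A,B)$ be the diameter of $A\cup B$. Let $H_A,H_B\subset\Mod$ be any groups of multitwists about $A$ and $B$, respectively. Put $G=\langle H_A,H_B\rangle$, and let $\Phi:H_A*H_B\to G$ be the map induced by the inclusions.

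\begin{thm}\label{thm: main}
Suppose $d_S(A,B)\geq 200$. Then $\Phi$ is an isomorphism, $G$ is parabolically geometrically finite, and every element of $G$ that is not conjugate into $H_A$ or $H_B$ is pseudo-Anosov.
\end{thm}

This is \cite[Theorem 1.1]{L}, with $200$ in place of an unspecified constant independent of $S$. We have not tried to optimize this number. Loa's proof rests on three tools: uniform hyperbolicity of curve graphs \cite{MM1,HPW}, the bounded geodesic image theorem with a uniform constant \cite{MM2,W}, and the local-to-global principle for quasigeodesics. Aougab, Bray, Dowdall, Hoganson, Maloni, and Whitfield \cite[Theorem B]{ABD} develop the same method to treat torsion-free reducible subgroups, again without an explicit constant. Udall \cite{U} proves related combination theorems using subsurface projections. The groups $G$ are also undistorted in $\Mod$. That is a separate result \cite[Theorem 1.2]{L}, which we neither use nor reprove.

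Our proof needs none of the three tools. Take two large balls in $\C$, one around $A$ and one around $B$, and sort curves according to the ball on which their intersection number attains the smaller minimum. This gives two sets which cover all curves. We show that each nontrivial element of $H_B$ moves the first set off its own $1$-neighborhood, and that $H_A$ does the same to the second. All three conclusions then follow by ping-pong. The only estimates we quote are two classical inequalities for intersection numbers.

Several ideas come from earlier work. Ping-pong for twists using intersection numbers appears in \cite{Is,HT,Ma}. Lemma \ref{lem: slim} adapts the slim triangle surgery of Hensel--Przytycki--Webb \cite{HPW} and Przytycki--Sisto \cite[Lemma 2.6]{PS}, which Jin \cite{J} applied to the bounded geodesic image theorem. Surgery at three intersection points occurs in \cite{W}, and three intersection points also drive Leininger's proof of the Behrstock inequality (see \cite{Ma}). Studying a multitwist through a fixed power of it is taken from \cite[Section 3]{L}, and nested sets are used to bound distance from below in \cite{MM1}. What we add is the choice of ping-pong sets, which lets the surgery be applied directly.

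\subsection{Plan of the paper}
Section 2 collects definitions and the facts we quote. Section 3 contains four short lemmas on surgery of curves. In Section 4 we define the ping-pong sets and prove Theorem \ref{thm: main}.

\section{Background}

\subsection{The curve graph}
A \textit{curve} is an isotopy class of simple closed curves that are \textit{essential}, meaning that they do not bound a disk with at most one puncture. Curves form the vertex set $\Co$ of $\C$. When $\xi(S)\geq2$, distinct curves are adjacent if their geometric intersection number $i(x,y)$ is $0$. On the once-punctured torus and the four-punctured sphere they are adjacent if $i(x,y)$ is $1$ and $2$, respectively, and $\C$ is the Farey graph. For $X\subset\Co$, let $N_r(X)$ be the set of curves at distance at most $r$ from some curve of $X$.

By the Nielsen--Thurston classification, a mapping class that is not pseudo-Anosov has a positive power fixing a curve. Its orbits in $\C$ are therefore bounded.

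\subsection{Intersection numbers}
We use the following standard facts; see \cite[Chapters 1 and 3]{FMa}. Transverse closed paths homotopic to $x$ and $y$ cross at least $i(x,y)$ times. Simple representatives that attain this number are in \textit{minimal position}, and they form no bigon. Given two curves in minimal position, any third curve can be put in minimal position with both, without triple points.

The first inequality we quote is
\begin{equation}\label{eq: distance}
d_S(x,y)\leq i(x,y)+1.
\end{equation}
This is \cite[Lemma 1.1]{Bow1} when $\xi(S)\geq2$, and it follows from the Euclidean algorithm in the Farey graph.

The second concerns a \textit{multitwist} $t=t_{\gamma_1}^{n_1}\cdots t_{\gamma_k}^{n_k}$, where the $t_{\gamma_j}$ are the Dehn twists about distinct disjoint curves and the $n_j$ are integers of arbitrary signs. Ivanov's inequality \cite[Lemma 4.2]{Iv} says that for all curves $x,y$,
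\begin{equation}\label{eq: twist}
i(tx,y)\geq\sum_{j=1}^k(|n_j|-2)\,i(x,\gamma_j)\,i(\gamma_j,y)-i(x,y).
\end{equation}

\subsection{Parabolic geometric finiteness}
Let $G$ be a finitely generated group with infinite finitely generated subgroups $H_1,\dots,H_k$. Following Bowditch \cite{Bow2}, $G$ is \textit{hyperbolic relative to} these subgroups if it acts on a connected hyperbolic graph with the following properties. Each edge lies in finitely many embedded cycles of any given length, edges have finite stabilizers and fall into finitely many orbits, and the infinite vertex stabilizers are exactly the conjugates of the $H_j$.

The \textit{coned-off Cayley graph} $\Ghat$ consists of a Cayley graph of $G$ together with a cone vertex for each coset $fH_j$, joined to the elements of that coset by edges of length $\frac12$. A subgroup $G\subset\Mod$ is \textit{parabolically geometrically finite} \cite{DDLS} if
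\begin{enumerate}
\item[(a)] it is hyperbolic relative to finitely many Abelian subgroups, each virtually a group of multitwists about a multicurve, and
\item[(b)] $\Ghat$ admits a $G$-equivariant quasiisometric embedding into $\C$.
\end{enumerate}

\section{Surgery}

Let $x$ and $y$ be curves in minimal position. A \textit{clasp} of $x$ and $y$ is a graph $a\cup b$, where $a\subset x$ and $b\subset y$ are embedded compact arcs, with endpoints off $x\cap y$, that cross exactly three times. A graph in $S$ \textit{carries} a curve $c$ if $c$ is homotopic to a closed edge path that uses no edge twice. Define
\begin{equation*}
P(x,y)=\{x,y\}\cup\{\text{curves carried by a clasp of $x$ and $y$}\},
\end{equation*}
where all representatives in minimal position are allowed. Then $P(x,y)=P(y,x)$, and $fP(x,y)=P(fx,fy)$ for $f\in\Mod$. If $d_S(x,y)\leq1$ then $i(x,y)\leq2$, so there are no clasps and $P(x,y)=\{x,y\}$.

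The sets $P(x,y)$ are a variant of the sets of bicorn curves in \cite{PS}. The third crossing is there to deal with punctures.

\begin{lemma}\label{lem: carry}
Every clasp carries a curve.
\end{lemma}

\begin{proof}
Trim the four free ends off the clasp $a\cup b$. The remaining graph has three vertices and four edges, and each edge lies on an embedded cycle. Its regular neighborhood $R$ has Euler characteristic $-1$, so $R$ is a one-holed torus or a pair of pants. In the first case any embedded cycle is nonzero in $H_1(R)$, hence nonseparating, hence essential.

In the second case every embedded cycle separates $R$, so no component of $\partial R$ runs along both sides of an edge. It is therefore enough to show that some component of $\partial R$ is essential. Suppose instead that each bounds a disk with at most one puncture. Since $S$ is not a sphere with at most three punctures, one of these disks $\Delta$ contains $R$. As $x$ is essential, the component $\bar a$ of $x\cap\Delta$ containing $a$ is an arc. It cuts $\Delta$ into two disks, at least one of them unpunctured. The arc $b\subset\Delta$ crosses $\bar a$ at least three times, so each of the two disks contains a subarc of $b$ with both endpoints on $\bar a$. In an unpunctured disk this gives a bigon, contradicting minimal position.
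\end{proof}

\begin{lemma}\label{lem: descent}
If a clasp of $x$ and $y$ carries $c$, then $i(x,c)<i(x,y)$.
\end{lemma}

\begin{proof}
Call the clasp $a\cup b$, orient $b$, and let $q$ be its first crossing with $a$. Push $a$ off $x$ to a nearby parallel arc $a'$, on the side that $b$ enters just after $q$. Then $a'\cup b$ carries $c$, and $q$ lies on one of its free ends. The closed path representing $c$ thus meets $x$ only at points of $(x\cap y)-\{q\}$, and at most once at each.
\end{proof}

\begin{lemma}\label{lem: slim}
For any curves $x_0,\dots,x_n$ with $1\leq n\leq2^k$,
\begin{equation*}
P(x_0,x_n)\subset N_{9k}\Big(\bigcup_{j=1}^nP(x_{j-1},x_j)\Big).
\end{equation*}
\end{lemma}

\begin{proof}
By halving the sequence and inducting on $k$, we need only treat three curves $x,y,z$. Given $c\in P(x,z)$, it suffices by \eqref{eq: distance} to find $c'\in P(x,y)\cup P(y,z)$ with $i(c,c')\leq8$. If $c$ is $x$ or $z$, take $c'=c$. Otherwise $c$ is carried by a clasp $a\cup b$ with $a\subset x$ and $b\subset z$. Put $y$ in minimal position with $x$ and $z$, avoiding $x\cap z$ and the endpoints of $a$ and $b$.

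If $y$ crosses each of $a$ and $b$ at most twice, take $c'=y$. If not, travel along $y$ and stop just after one of the two arcs, say $a$, has been crossed for the third time. The arc $e\subset y$ traced out crosses $b$ at most twice, and $a\cup e$ is a clasp of $x$ and $y$. By Lemma \ref{lem: carry} it carries a curve $c'$. If $a'$ is a nearby parallel copy of $a$, then $a'\cup e$ also carries $c'$ and is transverse to $a\cup b$. Hence
\begin{equation*}
i(c,c')\leq|a\cap e|+|b\cap a'|+|b\cap e|\leq3+3+2.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem: twist}
Let $h$ be a nontrivial multitwist about a multicurve $B$, and let $\beta$ be any component of $B$. For every curve $x$, the set $P(x,h^5x)$ meets $N_2(\beta)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a component of $B$ with nonzero exponent in $h$. Since $d_S(\beta,\gamma)\leq1$, it suffices to find a curve of $P(x,h^5x)$ disjoint from $\gamma$. Put $m=i(x,\gamma)=i(h^5x,\gamma)$. If $m=0$, take $x$ itself.

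Suppose $m>0$. Each nonzero exponent of $h^5$ has absolute value at least $5$, so \eqref{eq: twist}, applied to the components with nonzero exponent, gives $i(h^5x,x)\geq3m^2$. Put $x$, $h^5x$, and $\gamma$ pairwise in minimal position without triple points. Then $\gamma$ cuts each of $x$ and $h^5x$ into $m$ arcs, so some arc of the first crosses some arc of the second at least three times. These two arcs contain a clasp disjoint from $\gamma$, and Lemma \ref{lem: carry} provides the curve.
\end{proof}

\section{Proving Theorem 1.1}

Assume $d_S(A,B)\geq200$, and choose components $\alpha$ of $A$ and $\beta$ of $B$ with $d_S(\alpha,\beta)\geq200$. If one factor is trivial, then $G$ is the other factor, $\Ghat$ is bounded, and there is nothing to prove. So we take both factors to be nontrivial. They are then infinite free Abelian groups of finite rank.

\subsection{The ping-pong sets}
Let $\cA=N_{99}(\alpha)$ and $\cB=N_{99}(\beta)$. No curve of $\cA$ is equal or adjacent to a curve of $\cB$. The group $H_A$ preserves $\cA$, and $H_B$ preserves $\cB$. Write $i(x,X)=\min_{c\in X}i(x,c)$, and define
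\begin{equation*}
U_A=\{x\in\Co: i(x,\cA)\leq i(x,\cB)\},\qquad
U_B=\{x\in\Co: i(x,\cB)\leq i(x,\cA)\}.
\end{equation*}
Then $U_A\cup U_B=\Co$ and $\alpha\in U_A$.

\begin{lemma}\label{lem: pingpong}
If $h\in H_B-\{1\}$, then $N_1(hU_A)\cap U_A=\emptyset$. The same holds with $A$ and $B$ interchanged.
\end{lemma}

\begin{proof}
Call a pair of curves $(x,y)$ \textit{clear} if $P(x,y)$ misses $\cB$. This property is preserved by $h$. Two equal or adjacent curves outside $\cB$ form a clear pair.

We first observe that each $x\in U_A$ forms a clear pair with some $u\in\cA$. Choose $u\in\cA$ minimizing $i(x,u)$, so that $i(x,u)\leq i(x,\cB)$. By Lemma \ref{lem: descent}, no curve carried by a clasp of $x$ and $u$ lies in $\cB$. Also $u\notin\cB$. Finally $x\notin\cB$, since otherwise $i(x,u)\leq i(x,\cB)=0$ and $x$ would be equal or adjacent to $u$.

Now suppose that $x,y\in U_A$ and $d_S(x,hy)\leq1$. Choose $u,v\in\cA$ so that $(x,u)$ and $(y,v)$ are clear. In particular, $x$ and $hy$ lie outside $\cB$. Join $v$ to $u$ through $\alpha$ by a path $v=v_0,\dots,v_l=u$ in $\cA$ with $l\leq198$. Every consecutive pair in the sequence
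\begin{equation*}
u,\ x,\ hy,\ hv_0,\ hv_1,\ \dots,\ hv_l=hu
\end{equation*}
is clear, and there are at most $201$ such pairs. Concatenating this sequence with its images under $h,h^2,h^3,h^4$, we pass from $u$ to $h^5u$ through at most $1005<2^{10}$ clear pairs.

By Lemma \ref{lem: twist}, $P(u,h^5u)$ meets $N_2(\beta)$. By Lemma \ref{lem: slim} with $k=10$, it follows that $P(z,z')$ meets $N_{92}(\beta)\subset\cB$ for one of our clear pairs $(z,z')$. This is a contradiction. The second statement is symmetric.
\end{proof}

\subsection{Quasiisometrically embedding $\Ghat$ into $\C$}
Let $H_A*H_B$ act on $\C$ through $\Phi$. Each $f\in H_A*H_B$ has a unique reduced expression $h_1\cdots h_n$, whose syllables $h_j$ are nontrivial and come alternately from the two factors. We write $|f|=n$.

\begin{lemma}\label{lem: progress}
For all $f\in H_A*H_B$ we have $d_S(\alpha,f\alpha)\geq|f|-1$.
\end{lemma}

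\begin{proof}
We may assume $|f|\geq2$. Since $H_A$ fixes $\alpha$, deleting a first or last syllable that lies in $H_A$ does not change $d_S(\alpha,f\alpha)$. So it suffices to show that $d_S(\alpha,f\alpha)\geq n+1$ when $f=h_1\cdots h_n$ is reduced and $h_1,h_n\in H_B$.

Put $W_j=U_A$ if $h_j\in H_B$, and $W_j=U_B$ if $h_j\in H_A$. By Lemma \ref{lem: pingpong}, $N_1(h_jW_j)$ misses $W_j$. For $j\geq2$ it is therefore contained in $W_{j-1}$. Thus
\begin{equation*}
N_n(h_1\cdots h_nW_n)\subset N_{n-1}(h_1\cdots h_{n-1}W_{n-1})\subset\dots\subset N_1(h_1W_1),
\end{equation*}
and the last set misses $W_1$. Since $\alpha\in U_A=W_1=W_n$, we conclude that $\alpha\notin N_n(f\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $f\in H_A*H_B$ be nontrivial. If $f$ is conjugate into a factor then $\Phi(f)\neq1$, because $\Phi$ is injective on each factor. Otherwise $f$ has a conjugate $f_0$ with $|f_0|$ even and positive. Then $|f_0^k|=k|f_0|$ for all $k\geq1$, so $f_0$ has an unbounded orbit in $\C$ by Lemma \ref{lem: progress}. Hence $\Phi(f_0)$ and its conjugate $\Phi(f)$ are pseudo-Anosov. This proves the last assertion and shows that the surjection $\Phi$ is injective. We now identify $G$ with $H_A*H_B$.

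The action of $G$ on its Bass--Serre tree has one orbit of edges and trivial edge stabilizers, and its vertex stabilizers are the conjugates of $H_A$ and $H_B$. This gives condition (a).

For (b), build $\Ghat$ from the union of finite generating sets of $H_A$ and $H_B$. The distance in $\Ghat$ between $f,f'\in G$ is then $|f^{-1}f'|$. Define $\phi:\Ghat\to\C$ on vertices by
\begin{equation*}
\phi(f)=f\alpha,\qquad\phi(fH_A)=f\alpha,\qquad\phi(fH_B)=f\beta.
\end{equation*}
The group $G$ is torsion-free, so it acts freely on the edges of $\Ghat$, and we may extend $\phi$ equivariantly by sending edges to geodesics. There are finitely many orbits of edges, so $\phi$ is Lipschitz. Lemma \ref{lem: progress} gives
\begin{equation*}
d_S(\phi(f),\phi(f'))\geq|f^{-1}f'|-1
\end{equation*}
for all $f,f'\in G$, and every point of $\Ghat$ is within distance $1$ of $G$. Therefore $\phi$ is a quasiisometric embedding.
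\end{proof}

\begin{remark}
The same scheme shortens the proof for a reader who prefers to quote uniform hyperbolicity and the uniform bounded geodesic image theorem, and who does not need an explicit constant. Section 3 can then be skipped. Put $D=d_S(\alpha,\beta)$, redefine $U_A=\{x:d_S(x,\alpha)\leq d_S(x,\beta)\}$, and define $U_B$ symmetrically. Only Lemma \ref{lem: pingpong} needs a new proof.

If $x,y\in U_A$ and $d_S(x,hy)\leq1$, then consecutive terms of $\alpha,x,hy,h\alpha$ have Gromov product at least $(D-1)/2$ at $\beta$. Concatenating $N$ translates and applying the four-point condition with constant $\delta$ gives
\begin{equation*}
(\alpha\mid h^N\alpha)_\beta\geq\tfrac12(D-1)-\delta\lceil\log_2(3N)\rceil.
\end{equation*}
For a universal $N$, the bounded geodesic image theorem makes every geodesic from $\alpha$ to $h^N\alpha$ meet $N_2(\beta)$, so the left side is at most $2$. This is a contradiction once $D$ exceeds a universal constant.
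\end{remark}

\begin{thebibliography}{DDLS}

\bibitem[ABD+]{ABD} T. Aougab, H. Bray, S. Dowdall, H. Hoganson, S. Maloni, and B. Whitfield, \textit{Constructing reducibly geometrically finite subgroups of the mapping class group}, arXiv:2501.13234.

\bibitem[Bow1]{Bow1} B. H. Bowditch, \textit{Intersection numbers and the hyperbolicity of the curve complex}, J. Reine Angew. Math. 598 (2006), 105--129.

\bibitem[Bow2]{Bow2} B. H. Bowditch, \textit{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem[DDLS]{DDLS} S. Dowdall, M. G. Durham, C. J. Leininger, and A. Sisto, \textit{Extensions of Veech groups II: Hierarchical hyperbolicity and quasi-isometric rigidity}, Comment. Math. Helv. 99 (2024), 149--228.

\bibitem[FMa]{FMa} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FMo]{FMo} B. Farb and L. Mosher, \textit{Convex cocompact subgroups of mapping class groups}, Geom. Topol. 6 (2002), 91--152.

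\bibitem[HT]{HT} H. Hamidi-Tehrani, \textit{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002), 1155--1178.

\bibitem[HPW]{HPW} S. Hensel, P. Przytycki, and R. C. H. Webb, \textit{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015), 755--762.

\bibitem[Is]{Is} A. Ishida, \textit{The structure of subgroup of mapping class groups generated by two Dehn twists}, Proc. Japan Acad. Ser. A 72 (1996), 240--241.

\bibitem[Iv]{Iv} N. V. Ivanov, \textit{Subgroups of Teichm\"uller modular groups}, Translations of Mathematical Monographs 115, American Mathematical Society, 1992.

\bibitem[J]{J} X. Jin, \textit{Bounded geodesic image theorem via bicorn curves}, arXiv:2011.04878.

\bibitem[L]{L} C. Loa, \textit{Free products of Abelian groups in mapping class groups}, arXiv:2103.05144.

\bibitem[Ma]{Ma} J. Mangahas, \textit{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010), 1468--1480.

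\bibitem[MM1]{MM1} H. A. Masur and Y. N. Minsky, \textit{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[MM2]{MM2} H. A. Masur and Y. N. Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[PS]{PS} P. Przytycki and A. Sisto, \textit{A note on acylindrical hyperbolicity of mapping class groups}, arXiv:1502.02176.

\bibitem[U]{U} B. Udall, \textit{Combinations of parabolically geometrically finite groups and their geometry}, arXiv:2307.06468.

\bibitem[W]{W} R. C. H. Webb, \textit{A short proof of the bounded geodesic image theorem}, arXiv:1301.6187.

\end{thebibliography}

\end{document}
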